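\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[letterpaper,margin=1.25in]{geometry}

\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\cupprod}{\mathbin{\smile}}
\newcommand{\dto}{\dashrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Exact criteria for functoriality of the pullback by rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a geometric condition on two rational maps between projective $k$-folds which implies that $(g\circ f)^*=f^*\circ g^*$ on $H^{p,p}$. The condition is also necessary when the middle manifold is homogeneous, for instance $\P^k$, and when $p=1$ or $k-1$, hence for all threefolds. For $2\le p\le k-2$ we show that it is not necessary on arbitrary manifolds. We also prove converses to the criteria of Roeder and Dinh--Sibony, and we construct self-maps of $\P^k$ that are $p$-stable for an arbitrary prescribed set of $p$. These answer a question of Roeder.
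\end{abstract}

\maketitle

\section{Introduction}

Let $X$, $Y$ and $Z$ be connected complex projective manifolds of the same dimension $k\ge2$, and let $f:X\dto Y$ and $g:Y\dto Z$ be dominant rational maps. Write $I_f$ for the indeterminacy set of $f$ and $\Gamma_f\subset X\times Y$ for the closure of its graph. With $\pi_1,\pi_2$ the projections of $X\times Y$, the pullback on cohomology with complex coefficients is
\begin{equation}\label{EQ:PULLBACK}
f^*\alpha=\pi_{1*}\big([\Gamma_f]\cupprod\pi_2^*\alpha\big).
\end{equation}
It preserves bidegrees, but need not respect composition. We call the pair $(f,g)$ \emph{$p$-functorial} if $(g\circ f)^*=f^*\circ g^*$ on $H^{p,p}(Z)$. A self-map $f$ is \emph{$p$-stable} if $(f^n)^*=(f^*)^n$ on $H^{p,p}$ for all $n\ge1$. Its $p$-th dynamical degree is then the spectral radius of a single matrix, which is the main reason for studying functoriality.

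The case $p=1$ is understood: the pair is $1$-functorial exactly when $f$ sends no hypersurface into $I_g$. This is due to Forn\ae ss and Sibony \cite{FS} on $\P^k$ and to Diller and Favre \cite{DF} on surfaces. In general, sufficiency is due to Bedford and Kim (see \cite[Prop.~1.5]{R}) and necessity to Bayraktar \cite[Thm.~5.3]{Ba}. Takenawa \cite{T} has recently described the discrepancy as an explicit divisor.

For $p\ge2$, the general geometric criteria known to us are only sufficient. Roeder \cite[Prop.~1.2]{R}, building on ideas of Amerik \cite{A}, proved functoriality on all cohomology when $f$ is resolved by a finite map from a manifold to $Y$. Dinh and Sibony \cite[Prop.~5.3.5]{DS} obtained $p$-stability when the set collapsed by $f$ has dimension less than $k-p$, and Roeder \cite[Prop.~1.6]{R} showed that only the part collapsed into $I_g$ matters. Our aim is to replace these by a necessary and sufficient condition.

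Throughout, images and preimages are total transforms, taken through the graph: $f(S)=\pi_2(\Gamma_f\cap\pi_1^{-1}(S))$, and similarly for $f^{-1}(S)$. We put $\dim\emptyset=-\infty$. By Zariski's Main Theorem each $g(y)$ is connected, and $I_g=\{y:\dim g(y)\ge1\}$. Let
\[
J_f=\{y\in Y:\dim f^{-1}(y)\ge1\}.
\]
As in \cite{R}, we work with the fiber product
\[
W=\Gamma_f\times_Y\Gamma_g=\{(x,y,z):y\in f(x),\ z\in g(y)\}\subset X\times Y\times Z.
\]
One of its irreducible components is the graph $V$ of $(f,g\circ f):X\dto Y\times Z$. We call the others \emph{extra components}. For a subset $C$ of the triple product, let $C_X$, $C_Y$, $C_Z$ and $C_{XZ}$ be its images in $X$, $Y$, $Z$ and $X\times Z$. Consider the following condition.

\medskip
\noindent$(*_p)$\quad\emph{No extra component $C$ satisfies all three of the inequalities}
\begin{equation}\label{EQ:THREE}
\dim C_X\ge k-p,\qquad \dim C_Z\ge p,\qquad \dim C_{XZ}\ge k.
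\end{equation}

\noindent
Fix projective embeddings of $X$, $Y$ and $Z$. By Lemma \ref{LEM:EQUIV}, condition $(*_p)$ says that
\begin{equation}\label{EQ:EMPTY}
f(L)\cap I_g\cap g^{-1}(M)=\emptyset
\end{equation}
for general linear sections $L\subset X$ of dimension $p$ and $M\subset Z$ of codimension $p$.

\begin{theorem}\label{THM:MAIN}
Let $1\le p\le k-1$.
\begin{enumerate}
\item If $(*_p)$ holds, then $(g\circ f)^*=f^*\circ g^*$ on $H^{r,s}(Z)$ whenever $\min(r,s)\le p\le\max(r,s)$. In particular this holds on $H^{2p-1}(Z)$, $H^{2p}(Z)$ and $H^{2p+1}(Z)$.
\item The pair $(f,g)$ is $p$-functorial if and only if $(*_p)$ holds, in each of the following cases:
\begin{enumerate}
\item[(a)] $Y$ is homogeneous, that is, its automorphism group acts transitively;
\item[(b)] $p=1$ or $p=k-1$;
\item[(c)] the tangent bundle $T_Y$ is ample on $J_f\cap I_g$, as it is if this set is finite;
\item[(d)] $f$ is holomorphic, or $g$ is the inverse of a birational morphism.
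\end{enumerate}
\end{enumerate}
\end{theorem}

Case (a) includes projective spaces, flag manifolds, abelian varieties and their products, with $X$ and $Z$ arbitrary. For self-maps of $\P^k$ it says that the $p$-th degrees satisfy $\deg_p(g\circ f)=\deg_p(g)\deg_p(f)$ if and only if (\ref{EQ:EMPTY}) holds. This extends the Forn\ae ss--Sibony criterion to every codimension.

\begin{corollary}\label{COR:ALL}
If $\dim C_{XZ}<k$ for every extra component $C$, then $(g\circ f)^*=f^*\circ g^*$ on all cohomology. The converse holds if $k\le3$, and in cases {\rm(a)}, {\rm(c)} and {\rm(d)}.
\end{corollary}

\begin{corollary}\label{COR:STABLE}
Let $1\le p\le k-1$, and suppose that $X$ is homogeneous or that $p\in\{1,k-1\}$. Then $f:X\dto X$ is $p$-stable if and only if, for each $n\ge1$, we have $f^n(L)\cap I_f\cap f^{-1}(M)=\emptyset$ for general linear sections $L$ of dimension $p$ and $M$ of codimension $p$.
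\end{corollary}

One would like $(*_p)$ to be necessary with no hypothesis at all. This is false for every pair $(k,p)$ not covered by (b).

\begin{theorem}\label{THM:CANCEL}
For every $k\ge4$ there are birational maps $f:X\dto Y$ and $g:Y\dto X$ of projective $k$-folds such that $(g\circ f)^*=f^*\circ g^*$ on all cohomology, although $(*_p)$ fails for every $2\le p\le k-2$.
\end{theorem}

Two exact statements do hold on arbitrary manifolds. The first shows that the criteria of Roeder and Dinh--Sibony are optimal among conditions on $f$ alone, once the former is stated for the graph. Let $\Sigma_f\subset X$ be the union of the positive-dimensional components of the sets $f^{-1}(y)$.

\begin{theorem}\label{THM:UNIVERSAL}
Let $1\le p\le k-1$.
\begin{enumerate}
\item Given $f$, the pair $(f,g)$ is $p$-functorial for all $Z$ and $g$ if and only if $\dim\Sigma_f<k-p$.
\item Given $g$, the pair $(f,g)$ is $p$-functorial for all $X$ and $f$ if and only if $\dim g(I_g)<p$.
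\end{enumerate}
In particular, $(g\circ f)^*=f^*\circ g^*$ on all cohomology for every $g$ if and only if $f^{-1}(y)$ is finite for every $y\in Y$.
\end{theorem}

The second concerns irreducibility of $W$, which implies functoriality by \cite[Lem.~5.1]{R}. Define $(f,g\circ f)^*$ as in (\ref{EQ:PULLBACK}), using the graph $V$.

\begin{proposition}\label{PROP:MIXED}
$W$ is irreducible if and only if $f^*(\beta\cupprod g^*\alpha)=(f,g\circ f)^*(\beta\times\alpha)$ for all $\beta\in H^*(Y)$ and $\alpha\in H^*(Z)$.
\end{proposition}

Finally, Roeder \cite[Question~6.3]{R} asked whether a self-map of $\P^3$ with finite fibers away from its indeterminacy set can fail to be $2$-stable. The case $k=3$, $\Pi=\{2\}$ of the next theorem shows that it can.

\begin{theorem}\label{THM:PATTERN}
For every subset $\Pi\subset\{1,\dots,k-1\}$ there is a dominant rational map $f:\P^k\dto\P^k$ that is $p$-stable exactly when $p\notin\Pi$. If $1\notin\Pi$, it can be chosen so that all fibers of $f|_{\P^k\setminus I_f}$ are finite.
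\end{theorem}

Section \ref{SEC:BACKGROUND} collects the intersection theory that we need. In \S\ref{SEC:FIBER} we express the failure of functoriality by a cohomology class, following \cite{R}. The main step is in \S\ref{SEC:POSITIVE}, where we show that suitable degrees of this class are positive, even when $W$ has excess dimension. The criteria are deduced in \S\ref{SEC:CRITERIA}. Theorems \ref{THM:CANCEL} and \ref{THM:PATTERN} are proved in \S\ref{SEC:CANCEL} and \S\ref{SEC:PATTERN}.

\section{Background from intersection theory}\label{SEC:BACKGROUND}

The cup product of the classes of two subvarieties of a projective manifold is the class of a cycle supported on their intersection. If a component of the intersection has the expected dimension and is generically reduced, its coefficient in this cycle is $1$. See \cite[\S\S8.1, 8.2, 19.2]{F}.

We also use the following form of this construction \cite[\S\S6.2, 7.1, 8.1]{F}. Let $\phi:P\to Y$ and $\psi:Q\to Y$ be morphisms from pure-dimensional projective schemes with $\dim P+\dim Q=k$. The refined intersection product is a zero-cycle class on $\Omega=P\times_YQ$ whose degree is the intersection number $\phi_*[P]\cdot\psi_*[Q]$. Each open and closed subset of $\Omega$ thus makes a well-defined \emph{contribution} to this number. A reduced isolated point contributes $1$. In general a contribution may have either sign.

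\begin{lemma}[Fulton--Lazarsfeld]\label{LEM:FL}
Suppose that each irreducible component of $P$ and of $Q$ is generically finite over its image in $Y$. Let $K$ be a nonempty open and closed subset of $\phi(P)\cap\psi(Q)$ on which $T_Y$ is ample. Then the part of $\Omega$ over $K$ has positive contribution.
\end{lemma}

\begin{proof}
Refined products commute with proper pushforward \cite[Thm.~6.2(a)]{F}, and $\phi_*[P]$, $\psi_*[Q]$ are effective cycles with supports $\phi(P)$, $\psi(Q)$. By linearity we may assume that $P$ and $Q$ are irreducible subvarieties of $Y$. The contribution is then the intersection number of the zero section of $T_Y|_K$ with a nonempty cone of pure dimension $k$, namely the part over $K$ of the normal cone of $P\cap Q$ in $P\times Q$. In an ample bundle of rank $k$ on a projective scheme, every irreducible $k$-dimensional cone has positive intersection number with the zero section; see \cite{FL} or \cite[Thm.~12.1]{F}.
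\end{proof}

The next lemma is the case of two factors of a known result on multidegrees \cite{CCLMZ}. We include the short proof.

\begin{lemma}\label{LEM:SLICE}
Let $R\subset\P^m\times\P^n$ be an irreducible subvariety with projections $R_1$ and $R_2$. Then $R$ meets the product of general linear subspaces of codimensions $a$ and $c$ if and only if $\dim R_1\ge a$, $\dim R_2\ge c$ and $\dim R\ge a+c$.
\end{lemma}

\begin{proof}
The inequalities are necessary because each general hyperplane lowers dimension. For sufficiency we use induction on $a$, the case $a=0$ being clear. Let $a\ge1$ and let $H\subset\P^m$ be a general hyperplane. The set $R\cap(H\times\P^n)$ is nonempty of pure dimension $\dim R-1$. Each of its components $R'$ meets the open subset of $R$ on which the fibers of both projections have their generic dimension. Hence $\dim R'_1\ge\dim R_1-1$.

If $\dim R_2=\dim R$, then also $\dim R'_2=\dim R-1\ge c$. Otherwise every fiber of $R\to R_2$ has positive dimension and meets $H$, so $R'_2=R_2$ for some component $R'$. In both cases the induction hypothesis applies to $R'$.
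\end{proof}

\section{The fiber product of the graphs}\label{SEC:FIBER}

Let $B=\{(x,y,z)\in W:y\in I_g\}$. Since $\Gamma_g\to Y$ is an isomorphism over $Y\setminus I_g$, the scheme $W\setminus B$ is isomorphic to a dense open subset of $\Gamma_f$. It is therefore reduced and irreducible, and its closure is $V$. Thus $B$ is the union of the extra components and of $V\cap B$, and $\dim(V\cap B)<k$. The images of $B$ in $\Gamma_f$ and in $\Gamma_g$ are proper subvarieties, so they too have dimension less than $k$.

\begin{lemma}\label{LEM:EXTRA}
Every extra component $C$ satisfies $\dim C\ge k$, $\dim C_X<k$, $\dim C_Z<k$, and
\[
C_X\subset\Sigma_f,\qquad C_Y\subset J_f\cap I_g,\qquad C_Z\subset g(J_f\cap I_g).
\]
\end{lemma}

\begin{proof}
The set $W$ is the intersection of the $2k$-dimensional varieties $\Gamma_f\times Z$ and $X\times\Gamma_g$ in a manifold of dimension $3k$, so $\dim C\ge k$. The bounds on $C_X$ and $C_Z$ hold because $C\subset B$. Since the image of $C$ in $\Gamma_g$ has dimension less than $k$, no fiber of $C\to\Gamma_g$ has an isolated point. So for each $(x,y,z)\in C$ the point $x$ is not isolated in $f^{-1}(y)$. The inclusions follow.
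\end{proof}

Define the \emph{defect class}
\[
\theta=[\Gamma_f\times Z]\cupprod[X\times\Gamma_g]-[V]\in H^{4k}(X\times Y\times Z).
\]
By \S\ref{SEC:BACKGROUND}, it is the class of a $k$-dimensional cycle supported on the extra components. Pushing $[X\times\Gamma_g]\cupprod(1\times1\times\alpha)$ forward to $X\times Y$ gives $1\times g^*\alpha$. Hence the projection formula yields, for all $\gamma\in H^*(X)$, $\beta\in H^*(Y)$ and $\alpha\in H^*(Z)$,
\begin{equation}\label{EQ:MIXED}
\int\theta\cupprod(\gamma\times\beta\times\alpha)=\int_X\gamma\cupprod\big(f^*(\beta\cupprod g^*\alpha)-(f,g\circ f)^*(\beta\times\alpha)\big).
\end{equation}
As $V\to\Gamma_{g\circ f}$ is birational, the case $\beta=1$ is the composition formula of \cite[Prop.~1.1]{R}:
\begin{equation}\label{EQ:DEFECT}
\int\theta\cupprod(\gamma\times1\times\alpha)=\int_X\gamma\cupprod\big(f^*g^*\alpha-(g\circ f)^*\alpha\big).
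\end{equation}

Let $h_X,h_Y,h_Z$ be the hyperplane classes. For nonnegative integers with $a+b+c=k$, put
\[
\delta(a,b,c)=\int\theta\cupprod\big(h_X^a\times h_Y^b\times h_Z^c\big).
\]
Let $L\subset X$, $N\subset Y$ and $M\subset Z$ be cut out by $a$, $b$ and $c$ hyperplanes. The choices for which $L\times N\times M$ meets $B$ form a Zariski closed set. We call the triple $(a,b,c)$ \emph{bad} if every choice meets $B$. Otherwise a general choice misses $B$.

\begin{lemma}\label{LEM:EQUIV}
The following are equivalent: $(*_p)$ holds; the triple $(k-p,0,p)$ is not bad; {\rm(\ref{EQ:EMPTY})} holds for general $L$ and $M$.
\end{lemma}

\begin{proof}
The set in (\ref{EQ:EMPTY}) is the image in $Y$ of $B\cap(L\times Y\times M)$. A general $L\times Y\times M$ misses $V\cap B$. By Lemma \ref{LEM:SLICE} applied to $C_{XZ}$, it meets an extra component $C$ exactly when $C$ satisfies (\ref{EQ:THREE}).
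\end{proof}

\begin{remark}
For a hyperplane section $M$ we have $g^{-1}(M)\supset I_g$. So $(*_1)$ is the classical condition that $f^{-1}(I_g)$ contains no hypersurface. Symmetrically, $(*_{k-1})$ says that \emph{$g(J_f)$ contains no hypersurface}. Indeed, this implies $(*_{k-1})$ by Lemma \ref{LEM:EXTRA}. Conversely, since $\dim J_f\le k-2$, a hypersurface in $g(J_f)$ lies in $g(J_f\cap I_g)$. It meets every linear section $M$ of dimension one, while $f(L)\supset J_f$ for every hyperplane section $L$. Hence (\ref{EQ:EMPTY}) fails. On threefolds these two tests decide functoriality completely.
\end{remark}

\section{Positivity of the defect}\label{SEC:POSITIVE}

Fix a triple $(a,b,c)$ and general sections $L,N,M$ as above, and let
\[
P=\Gamma_f\cap(L\times N),\qquad Q=\Gamma_g\cap(Y\times M),
\]
with their projections $\phi$ and $\psi$ to $Y$. By Bertini's theorem, $P$ and $Q$ are reduced, of pure dimensions $c$ and $k-c$. Each of their components meets any dense open subset of the corresponding graph that is fixed in advance, so it is generically finite over its image in $Y$. We have
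\[
\Omega=P\times_YQ=W\cap(L\times N\times M)=\Omega_0\sqcup\Omega_1,\qquad\Omega_0=\Omega\setminus B.
\]
The general section misses $V\cap B$ and is transverse to $V$. So $\Omega_0$ consists of exactly $\int_Vh_X^a\times h_Y^b\times h_Z^c$ reduced points, and $\Omega_1$ lies in the union of the extra components. Both $\Omega_0$ and $\Omega_1$ are closed in $\Omega$. The projection formula gives
\begin{equation}\label{EQ:COUNT}
\phi_*[P]\cdot\psi_*[Q]=\#\Omega_0+\delta(a,b,c).
\end{equation}
Thus $\delta(a,b,c)$ is the contribution of $\Omega_1$. The triple is bad exactly when $\Omega_1\ne\emptyset$.

\begin{lemma}\label{LEM:AMPLE}
If $(a,b,c)$ is bad and $T_Y$ is ample on $K=(\Omega_1)_Y$, then $\delta(a,b,c)>0$. This applies in particular if $K$ is finite, or if $T_Y$ is ample on $J_f\cap I_g$.
\end{lemma}

\begin{proof}
The set $K=\phi(P)\cap\psi(Q)\cap I_g$ is nonempty and closed, with finite complement in $\phi(P)\cap\psi(Q)$. The part of $\Omega$ over it is $\Omega_1$, so Lemma \ref{LEM:FL} applies. Finally, $K\subset J_f\cap I_g$ by Lemma \ref{LEM:EXTRA}.
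\end{proof}

On an arbitrary manifold, we can make $K$ finite by trading hyperplanes in $X$ or in $Z$ for hyperplanes in $Y$.

\begin{lemma}\label{LEM:TRADE}
If $(a,b,c)$ is bad, there are integers $0\le i<a$ and $0\le j<c$ such that
\[
\delta(a-i,b+i,c)>0\qquad\text{and}\qquad\delta(a,b+j,c-j)>0.
\]
\end{lemma}

\begin{proof}
The images of $B$ in $\Gamma_g$ and $\Gamma_f$ have dimension less than $k$. So no triple with first or last entry zero is bad. Let $i$ be the largest integer for which $(a-i,b+i,c)$ is bad; then $0\le i<a$. Form $\Omega_1$ for this triple. Since $(a-i-1,b+i+1,c)$ is not bad, one further general hyperplane in $Y$ misses the projective set $(\Omega_1)_Y$. This set is therefore finite, and Lemma \ref{LEM:AMPLE} gives $\delta(a-i,b+i,c)>0$. The integer $j$ is found in the same way.
\end{proof}

When $Y$ is homogeneous no trading is needed. Global generation of $T_Y$ gives only $\delta\ge0$; see \cite[\S12.2]{F}. To get strict positivity we count connected components, in the spirit of the refined B\'ezout theorem \cite[\S12.3]{F}.

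\begin{lemma}\label{LEM:HOMOG}
Let $Y$ be homogeneous and $1\le p\le k-1$. Then $\delta(k-p,0,p)$ is at least the number of connected components of $\Omega_1$. In particular it is positive if $(k-p,0,p)$ is bad.
\end{lemma}

\begin{proof}
By the Borel--Remmert theorem \cite{BR}, $Y$ is the product of an abelian variety and the quotient of a connected semisimple group by a parabolic subgroup. Parabolic subgroups are connected. So a connected algebraic group $G$ acts transitively on $Y$ with connected stabilizers.

Here $P$ and $Q$ are the preimages of general linear sections of positive dimension under the surjections $\Gamma_f\to X$ and $\Gamma_g\to Z$. They are irreducible by Bertini's irreducibility theorem \cite[Thm.~3.3.1]{L}. Consider
\[
\mathcal W=\{(\sigma,u,v)\in G\times P\times Q:\sigma\phi(u)=\psi(v)\}.
\]
The map $\mathcal W\to P\times Q$ is a base change of $G\times Y\to Y\times Y$, $(\sigma,y)\mapsto(y,\sigma y)$. It is therefore smooth and surjective, with irreducible fibers of dimension $\dim G-k$. Hence $\mathcal W$ is an irreducible variety of dimension $\dim G$.

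The projection $q:\mathcal W\to G$ is proper, and its fiber over the identity is $\Omega$. Lemma \ref{LEM:SLICE} applied to $\Gamma_{g\circ f}$ shows that $\Omega_0\neq\emptyset$, so this fiber has an isolated point. It follows that $q$ is generically finite and surjective. By Kleiman's theorem \cite{K}, for general $\sigma$ the maps $\sigma\phi$ and $\psi$ meet only at smooth points of $P$ and $Q$, and do so transversally. As $G$ acts trivially on cohomology, $\deg q=\phi_*[P]\cdot\psi_*[Q]$.

In the Stein factorization $\mathcal W\to\mathcal W'\to G$, the second map is finite of degree $\deg q$, from an irreducible variety onto a normal one. Each of its fibers thus has at most $\deg q$ points. So $\Omega$ has at most $\deg q$ connected components. The points of $\Omega_0$ are among these, and the lemma follows from (\ref{EQ:COUNT}).
\end{proof}

\section{Proofs of the criteria}\label{SEC:CRITERIA}

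\begin{proof}[Proof of Theorem \ref{THM:MAIN}]
(1) Let $\alpha$ be a closed form of type $(r,s)$ on $Z$ and $\gamma$ a closed form of type $(k-r,k-s)$ on $X$. By (\ref{EQ:DEFECT}) and duality, it is enough to show that $\int_D\gamma\wedge\alpha=0$ for every irreducible $k$-dimensional subvariety $D$ of an extra component $C$. By $(*_p)$, one of the following holds:
\[
\dim D_X<k-p\le\max(k-r,k-s),\qquad\dim D_Z<p\le\max(r,s),\qquad\dim D_{XZ}<k.
\]
Accordingly $\gamma$, $\alpha$ or $\gamma\wedge\alpha$ pulls back to zero on the smooth part of $D$.

(2) By (1), we need only assume that $(*_p)$ fails and show that $(f,g)$ is not $p$-functorial. The triple $(k-p,0,p)$ is bad by Lemma \ref{LEM:EQUIV}. In case (a) we have $\delta(k-p,0,p)>0$ by Lemma \ref{LEM:HOMOG}, and in case (c) by Lemma \ref{LEM:AMPLE}. In case (b) the same inequality comes from Lemma \ref{LEM:TRADE}, where necessarily $j=0$ if $p=1$ and $i=0$ if $p=k-1$. In these three cases (\ref{EQ:DEFECT}) gives
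\[
\int_Xh_X^{k-p}\cupprod(g\circ f)^*(h_Z^p)<\int_Xh_X^{k-p}\cupprod f^*g^*(h_Z^p).
\]

In case (d), take $i$ and $j$ from Lemma \ref{LEM:TRADE}. If $f$ is holomorphic, then $y=f(x)$ on $W$, so $h_Y$ and $f^*h_Y$ have the same pullback to $W$. Since $\theta$ is supported on $W$, the choice $\gamma=h_X^{k-p-i}\cupprod(f^*h_Y)^i$ and $\alpha=h_Z^p$ makes (\ref{EQ:DEFECT}) equal to $\delta(k-p-i,i,p)>0$. If $g=\pi^{-1}$ for a morphism $\pi$, take instead $\gamma=h_X^{k-p}$ and $\alpha=(\pi^*h_Y)^j\cupprod h_Z^{p-j}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR:ALL}]
If $\dim C_{XZ}<k$ for all extra components, then $\theta$ pushes forward to zero on $X\times Z$, and (\ref{EQ:DEFECT}) vanishes identically. Conversely, suppose $\dim C_{XZ}\ge k$, and put $p=\dim C_Z$. Then $\dim C_X\ge k-p$, so $C$ satisfies (\ref{EQ:THREE}). Lemma \ref{LEM:EXTRA} shows that $1\le p\le k-1$, and Theorem \ref{THM:MAIN}(2) applies. When $k\le3$ we are in case (b).
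\end{proof}

\begin{proof}[Proof of Corollary \ref{COR:STABLE}]
By induction, $f$ is $p$-stable if and only if $(f^n,f)$ is $p$-functorial for all $n\ge1$. Apply Theorem \ref{THM:MAIN}(2) and Lemma \ref{LEM:EQUIV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:UNIVERSAL}]
By Lemma \ref{LEM:EXTRA}, each of the two dimension bounds implies $(*_p)$, and hence $p$-functoriality.

Suppose that $\dim\Sigma_f\ge k-p$. The points of $\Gamma_f$ that are not isolated in their fiber over $Y$ form a proper closed subset, which projects onto $\Sigma_f$. Choose an irreducible component $R$ of this subset whose image in $X$ has dimension at least $k-p$, and let $T$ be its image in $Y$. A general point of $R$ lies on no other component, so $R$ contains a curve through it that is contracted in $Y$. Hence $\dim T<\dim R$.

Let $\pi:Z\to Y$ be a resolution of the blow-up of $T$, let $E\subset Z$ be a prime divisor with $\pi(E)=T$, and put $g=\pi^{-1}$. Then $R\times_TE$ is a subset of $W$. By generic flatness it has an irreducible component that dominates both $R$ and $E$ and has dimension
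\[
\dim R+(k-1)-\dim T\ge k.
\]
This component does not dominate $Y$, so it is not contained in $V$. It therefore lies in an extra component $C$. We have $\dim C_X\ge k-p$ and $\dim C_Z\ge k-1\ge p$. Moreover $\dim C_{XZ}=\dim C\ge k$, because $y=\pi(z)$ on $W$. By case (d) of Theorem \ref{THM:MAIN}, the pair is not $p$-functorial. This proves (1).

For (2), the fibers $g(y)$ are connected, so the points of $\Gamma_g$ that are not isolated in their fiber over $Y$ are exactly those over $I_g$. If $\dim g(I_g)\ge p$, choose a component $R$ of this set whose image in $Z$ has dimension at least $p$. Construct $\pi:X\to Y$ and $E$ as before, and put $f=\pi$. Then $E\times_TR$ gives an extra component satisfying (\ref{EQ:THREE}), and case (d) applies again.

The last assertion follows from (1) with $p=k-1$, since a nonempty $\Sigma_f$ has positive dimension, and since there are no extra components when $\Sigma_f=\emptyset$.
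\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:MIXED}]
If $W$ is irreducible, then $\theta=0$ and the identity follows from (\ref{EQ:MIXED}). Otherwise let $C$ be an extra component. The class $h_X+h_Y+h_Z$ is ample on the product, so some monomial $h_X^{a'}\times h_Y^{b'}\times h_Z^{c'}$ of degree $\dim C\ge k$ has positive integral over $C$. Any triple with $a\le a'$, $b\le b'$, $c\le c'$ and $a+b+c=k$ is then bad. By Lemma \ref{LEM:TRADE} some value of $\delta$ is positive, so the identity fails by (\ref{EQ:MIXED}).
\end{proof}

\section{An example with cancellation}\label{SEC:CANCEL}

We modify the standard flip of fourfolds, which replaces a plane by a line, so as to change the normal bundle of the line. Fix an integer $m\ge0$. Let $X$ be the $\P^2$-bundle over $\P^2$ whose points are $[a;s,t]$, where $a=(a_0,a_1,a_2)\ne0$ and $(s,t)=(s,t_0,t_1)\ne0$, modulo
\[
(a;s,t)\sim(\lambda a;\ \mu s,\ \mu\lambda^{-1}t),\qquad\lambda,\mu\in\C^*.
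\]
Let $Y$ be the $\P^3$-bundle over $\P^1$ whose points are $[t;s,y_0,y_1,y_2]$, where $t=(t_0,t_1)\ne0$ and $(s,y_0,y_1,y_2)\ne0$, modulo
\[
(t;s,y_0,y_1,y_2)\sim(\lambda t;\ \mu s,\ \mu\lambda^{-1}y_0,\ \mu\lambda^{-1}y_1,\ \mu\lambda^{m-1}y_2).
\]
These bundles have sections
\[
A=\{t=0\}\cong\P^2\subset X,\qquad S=\{y_0=y_1=y_2=0\}\cong\P^1\subset Y.
\]
A nonzero binary form $u=u(t)$ of degree $m$ defines a birational map $\varphi_u:X\dto Y$ by
\begin{align*}
\varphi_u([a;s,t])&=[t;s,a_0,a_1,ua_2],\\
\varphi_u^{-1}([t;s,y_0,y_1,y_2])&=[(uy_0,uy_1,y_2);us,t].
\end{align*}
Take $u=t_0^m$ and $v=t_1^m$, and put $Z=X$, $f=\varphi_u$ and $g=\varphi_v^{-1}$.

\begin{proposition}\label{PROP:FLIP}
The only extra component of $W$ is $A\times S\times A$, and the pushforward of $\theta$ to $X\times Z$ is $(m-1)[A\times A]$.
\end{proposition}

\begin{proof}
The map $\varphi_u^{-1}$ is holomorphic outside $S\cup\{u=y_2=0\}$. Since $u$ and $v$ have no common zero on $\P^1$, it follows that $J_f\cap I_g\subset S$. So all extra components lie over $S$.

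For $u(t)\ne0$ and $\varepsilon\neq0$ we have $\varphi_u([a;1,\varepsilon t])=[t;1,\varepsilon a_0,\varepsilon a_1,\varepsilon u(t)a_2]$. Letting $\varepsilon\to0$ and taking closures shows that the graph of $\varphi_u$ contains $A\times S$. Next, every point $([a;s',t'],[t;s,y_0,y_1,y_2])$ of this graph satisfies
\[
t_0't_1=t_1't_0,\qquad s\,a_it'_j=s'y_it_j,\qquad s\,u(t)a_2t'_j=s'y_2t_j\qquad(i,j\in\{0,1\}).
\]
Over $S$, a solution with $t'\ne0$ must have $a_0=a_1=0$, $u(t)=0$ and $[t']=[t]$. So the part of the graph over $S$ is $A\times S$, together with at most a curve over each zero of $u$. The same holds for $v$. Hence the part of $W$ over $S$ is the union of the five-dimensional variety $A\times S\times A$ and a set of dimension at most $3$. Extra components have dimension at least $4$, which proves the first assertion.

The pushforward of $\theta$ is now a four-dimensional cycle on $A\times A$, so it is $e[A\times A]$ for an integer $e$. Let $\eta\in H^4(X)$ be the class of a fiber $X_a$ of $X\to\P^2$. Since $\int_A\eta=1$,
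\[
e=\int\theta\cupprod(\eta\times1\times\eta)=\int_Y\varphi_{u*}\eta\cupprod\varphi_{v*}\eta-\int_V\eta\times1\times\eta,
\]
where $\varphi_{u*}=(\varphi_u^{-1})^*$. The map $g\circ f$ preserves the ratio $a_0/a_1$. So $V$ does not dominate the product $\P^2\times\P^2$ of the bases of $X$ and $Z$, and the last integral is zero.

For general $a$, the fiber of $\Gamma_{\varphi_u}\to\P^2$ over $[a]$ is the graph of $\varphi_u|_{X_a}$. It maps birationally onto the transverse intersection
\[
\{a_0y_1=a_1y_0\}\cap\{a_0y_2=a_2u(t)y_0\}\subset Y.
\]
Let $D_i$ be the class of $\{y_i=0\}$. Then $\varphi_{u*}\eta=D_1D_2$, and likewise $\varphi_{v*}\eta=D_1D_2$. We have $D_0=D_1$ and $D_0D_1D_2=[S]$. Near $S$ we may normalize $s=1$, and $y_2$ then has weight $m-1$ in $t$, so $D_2$ has degree $m-1$ on $S$. Therefore
\[
e=\int_YD_1^2D_2^2=\int_SD_2=m-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:CANCEL}]
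Take $m=1$. By Proposition \ref{PROP:FLIP} and (\ref{EQ:DEFECT}), the composition is functorial on all cohomology. By the K\"unneth formula this remains true after taking the product of both maps with the identity of $\P^{k-4}$. The extra component $C$ of the new pair has $\dim C_X=\dim C_Z=k-2$ and $\dim C_{XZ}=k$. So it satisfies (\ref{EQ:THREE}) for all $2\le p\le k-2$.
\end{proof}

\begin{remark}
The manifolds $X$ and $Z$, the extra component, and its map to $X\times Z$ do not depend on $m$. Yet the defect is negative for $m=0$, zero for $m=1$ and positive for $m\ge2$. So no condition on these data alone can characterize functoriality on all fourfolds.
\end{remark}

\section{Maps with prescribed stability}\label{SEC:PATTERN}

We now prove Theorem \ref{THM:PATTERN}. If $\Pi=\emptyset$ we take the identity, so assume that $\Pi\neq\emptyset$. Let $e_0,\dots,e_k$ be the coordinate points of $\P^k$, and consider the linear spans
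\[
\Lambda_p=\langle e_0,\dots,e_p\rangle,\qquad A_p=\langle e_p,\dots,e_k\rangle=\{x_0=\dots=x_{p-1}=0\}.
\]
For each $p\in\Pi$ our map will collapse $A_p$ to $e_p$, and blow $e_p$ up to a set of dimension $p$.

\begin{proposition}\label{PROP:CONSTRUCT}
There is a dominant rational map $f:\P^k\dto\P^k$ with $J_f=\{e_p:p\in\Pi\}$ and $A_2\subset I_f$, such that for each $p\in\Pi$:
\begin{enumerate}
\item[(i)] $f^{-1}(e_p)$ is the union of $A_p$ and a finite set;
\item[(ii)] $\dim f(e_p)=p$, and $\dim f^n(e_p)\le p$ for all $n\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: separating and collapsing the $A_p$.}
Let
\[
\widetilde X=\{(x,t)\in\P^k\times\P^1:x_0t_1=x_1t_0\},
\]
and let $\varrho:\widetilde X\to\P^k$ be the projection, which is the blow-up of $A_2$. Choose distinct points $\tau_1,\dots,\tau_{k-1}\in\P^1$ with $\tau_1=[0:1]$. The sets $\widetilde A_p=A_p\times\{\tau_p\}$, $p\in\Pi$, are disjoint submanifolds of $\widetilde X$ of codimension $p$. Let $\mathcal J$ be the ideal sheaf of their union.

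Embed $\widetilde X$ in a projective space and take $d$ large. Choose finitely many forms $q$ of degree $d-1$ that generate $\mathcal J(d-1)$. Let $s_1,\dots,s_l$ be all products of these forms with the homogeneous coordinates. For $p\in\Pi$, choose a form $w_p$ of degree $d$ that vanishes at $(e_p,\tau_p)$ and on $\widetilde A_r$ for $r\in\Pi\setminus\{p\}$, but not on all of $\widetilde A_p$. Let
\[
\Phi=[s_1:\dots:s_l:(w_p)_{p\in\Pi}],\qquad T=\Phi(\widetilde X).
\]
We use the same letters for the coordinates on the target, and let $v_p$ be the point at which only $w_p$ is nonzero. For $\xi\in\widetilde X$ there are three possibilities.
\begin{itemize}
\item If $\xi$ lies on no $\widetilde A_p$, then $\Phi(\xi)$ is one point, outside $\{s=0\}$.
\item If $\xi\in\widetilde A_p$ and $w_p(\xi)\ne0$, then $\Phi(\xi)=\{v_p\}$.
\item If $\xi\in\widetilde A_p$ and $w_p(\xi)=0$, then $\Phi(\xi)$ is a $p$-dimensional linear space that meets $\{s=0\}$ exactly in $v_p$.
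\end{itemize}
To see the third, choose $p$ of the $s_i$, say $u_1,\dots,u_p$, that generate $\mathcal J$ near $\xi$. Every coordinate of $\Phi$ other than $w_p$ is a combination of these with holomorphic coefficients. The sequence $u_1,\dots,u_p,w_p$ is regular at $\xi$, so $[u_1:\dots:u_p:w_p]$ blows $\xi$ up to all of $\P^p$. The claim follows.

Thus $T\cap\{s=0\}=\{v_p:p\in\Pi\}$ and $\Phi^{-1}(v_p)=\widetilde A_p$. At any other point of $T$, the block of coordinates belonging to some form $q$ is nonzero, and it gives the homogeneous coordinates of any preimage. So all other fibers of $\Phi$ are single points, and $\dim T=k$.

\medskip
\emph{Step 2: projecting to $\P^k$.}
For $1\le p\le k$ let $T_p=\Phi(\varrho^{-1}(\Lambda_p))$. The set $\varrho^{-1}(\Lambda_p)$ has dimension $p$. It meets $\widetilde A_r$ in dimension $p-r$ if $r\le p$, and misses it if $r>p$. By Step 1, $\dim T_p\le p$, and $v_r\notin T_p$ for $r>p$.

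Put $w_i=0$ for $i\notin\Pi$. For $0\le i\le k$, let $F_i$ be the sum of $w_i$ and a general linear combination of $s_1,\dots,s_l$. Then
\begin{equation}\label{EQ:NOZERO}
F_0,\dots,F_p\ \text{ have no common zero on }T_p\qquad(1\le p\le k).
\end{equation}
Indeed, vanishing at a given point outside $\{s=0\}$ imposes $p+1$ independent conditions on the coefficients, while $\dim T_p\le p$. The remaining points of $T_p$ are among the $v_r$ with $r\le p$, and $F_r(v_r)\ne0$.

By the case $p=k$, for each $\varepsilon>0$ the linear projection
\[
\lambda_\varepsilon=[F_0:\varepsilon F_1:\dots:\varepsilon^kF_k]:T\to\P^k
\]
is a finite surjective morphism. It sends $v_p$ to $e_p$. Let $f_\varepsilon=\lambda_\varepsilon\circ\Phi\circ\varrho^{-1}$. Its graph is $(\varrho\times\lambda_\varepsilon)(\Gamma_\Phi)$. Step 1 therefore gives (i), the description of $J_{f_\varepsilon}$, and $\dim f_\varepsilon(e_p)\ge p$ for $p\in\Pi$. For $x\in A_2$, the line $\varrho^{-1}(x)$ meets the sets $\widetilde A_p$ in finitely many points. So $f_\varepsilon(x)$ is infinite, and $x\in I_{f_\varepsilon}$.

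\medskip
\emph{Step 3: controlling the iterates.}
We use the known device of composing with a nearly degenerate linear map; compare \cite[\S2]{DLR}. Let $p\in\Pi$. By (\ref{EQ:NOZERO}), $f_1(\Lambda_p)$ misses $A_{p+1}$. Choose a compact neighborhood $U_p$ of $\Lambda_p$ that misses the closed sets $A_{p+1}$ and $f_1^{-1}(A_{p+1})$. Then $f_1(U_p)$ is a compact subset of $\P^k\setminus A_{p+1}$. As $\varepsilon\to0$, the map $\operatorname{diag}(1,\varepsilon,\dots,\varepsilon^k)$ moves any such set uniformly towards $\Lambda_p$. We can thus fix $\varepsilon$ so that $f=f_\varepsilon$ satisfies $f(U_p)\subset U_p$ for all $p\in\Pi$.

We always have $f^{n+1}(x)\subset f(f^n(x))$, so $f^n(e_p)\subset U_p$ for all $n$. The projective set $f^n(e_p)$ then misses the linear space $A_{p+1}$ of codimension $p+1$, and has dimension at most $p$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:PATTERN}]
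Take $f$ from Proposition \ref{PROP:CONSTRUCT}. Every map is stable in degrees $0$ and $k$ by \cite[Lem.~5.2]{R}, so let $1\le p\le k-1$.

By Lemma \ref{LEM:EXTRA}, each extra component $C$ of the pair $(f,f^n)$ lies in $f^{-1}(e_r)\times\{e_r\}\times f^n(e_r)$ for some $r\in\Pi$. So $\dim C_X\le k-r$ and $\dim C_Z\le r$, and $C$ can satisfy (\ref{EQ:THREE}) only for $p=r$. If $p\notin\Pi$, Theorem \ref{THM:MAIN}(1) gives $(f^{n+1})^*=f^*\circ(f^n)^*$ on $H^{p,p}$ for all $n$. Hence $f$ is $p$-stable.

If $p\in\Pi$, let $E$ be a $p$-dimensional component of $f(e_p)$. For the pair $(f,f)$, the variety $A_p\times\{e_p\}\times E$ has dimension $k$ and lies in $B$. So it is contained in an extra component, which satisfies (\ref{EQ:THREE}). By Theorem \ref{THM:MAIN}(2), $(f^2)^*\ne(f^*)^2$ on $H^{p,p}$.

Finally, if $1\notin\Pi$, then $A_p\subset A_2\subset I_f$ for all $p\in\Pi$. Hence all fibers of $f|_{\P^k\setminus I_f}$ are finite.
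\end{proof}

In \S\ref{SEC:CANCEL}, the restriction of $T_Y$ to $S$ has a quotient of negative degree. We do not know whether some such negativity is needed for cancellation.

\begin{question}
Is $(*_p)$ necessary for $p$-functoriality whenever $T_Y$ is nef on $J_f\cap I_g$? This would contain both cases (a) and (c) of Theorem \ref{THM:MAIN}.
\end{question}

\begin{thebibliography}{99}

\bibitem{A} E.~Amerik, \emph{A computation of invariants of a rational self-map}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{18} (2009).

\bibitem{Ba} T.~Bayraktar, \emph{Green currents for meromorphic maps of compact K\"ahler manifolds}, J. Geom. Anal. \textbf{23} (2013), 970--998.

\bibitem{BR} A.~Borel and R.~Remmert, \emph{\"Uber kompakte homogene K\"ahlersche Mannigfaltigkeiten}, Math. Ann. \textbf{145} (1962), 429--439.

\bibitem{CCLMZ} F.~Castillo, Y.~Cid-Ruiz, B.~Li, J.~Monta\~no and N.~Zhang, \emph{When are multidegrees positive?}, Adv. Math. \textbf{374} (2020), 107382.

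\bibitem{DF} J.~Diller and C.~Favre, \emph{Dynamics of bimeromorphic maps of surfaces}, Amer. J. Math. \textbf{123} (2001), 1135--1169.

\bibitem{DLR} J.~Diller, H.~Liu and R.~Roeder, \emph{Typical dynamics of plane rational maps with equal degrees}, J. Mod. Dyn. \textbf{10} (2016); arXiv:1601.02226.

\bibitem{DS} T.-C.~Dinh and N.~Sibony, \emph{Super-potentials of positive closed currents, intersection theory and dynamics}, Acta Math. \textbf{203} (2009), 1--82.

\bibitem{FS} J.~E.~Forn\ae ss and N.~Sibony, \emph{Complex dynamics in higher dimension II}, in: Modern Methods in Complex Analysis, Ann. of Math. Stud. 137, Princeton Univ. Press, 1995, 135--182.

\bibitem{F} W.~Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{FL} W.~Fulton and R.~Lazarsfeld, \emph{Positive polynomials for ample vector bundles}, Ann. of Math. (2) \textbf{118} (1983), 35--60.

\bibitem{K} S.~Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974), 287--297.

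\bibitem{L} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem{R} R.~K.~W.~Roeder, \emph{The action on cohomology by compositions of rational maps}, Math. Res. Lett. \textbf{22} (2015), 605--632; arXiv:1306.2210.

\bibitem{T} T.~Takenawa, \emph{Degree growth, orbit graphs, and functoriality for birational dynamical systems}, arXiv:2606.29274 (2026).

\end{thebibliography}

\end{document}
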